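\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Global classification of scalar creepers\\ and their bare cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the smooth configurations in which a $d$ dimensional scalar creeper with an arbitrary potential acts as a bare cosmological constant $\lambda_B$, for every $d$, on spatially complete slabs of any duration. The potential must be constant on the range of the field, and the field is affine or consists of at most two plane-fronted waves that never overlap. For $d\ge4$ and $\lambda_B>0$ the known $O(d-2)$ symmetry enlarges to the group of smooth paths in the Euclidean group $E(d-2)$. We also show that in an oriented globally hyperbolic four dimensional spacetime the largest dimension of a creeper with a timelike direction is $4$ if the Cauchy surface is noncompact or $T^3$, $3$ if it is any other torus bundle over the circle, and $2$ otherwise. These creepers have global one-particle states, whatever the metric.
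\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we find all the smooth solutions of the equations that make a scalar creeper act as a bare cosmological constant on a slab of Minkowski spacetime, and we determine which globally hyperbolic spacetimes carry such fields.

Creepers were introduced by Loran \cite{Loran}. Their kinetic term is built from $d$ commuting divergence-free vector fields, and their quanta move along the leaves of the resulting foliation. Einstein's equation forces their Lagrangian to take a constant value $-\lambda_B/8\pi G$. For vanishing potential, Ref.~\cite{Loran} lists the solutions
\be
\phi=\kappa\cdot x+f(k\cdot x),\qquad k\cdot k=k\cdot\kappa=0,\qquad \kappa\cdot\kappa=\frac{\lambda_B}{4\pi G},
\label{old}
\ee
and reads off the symmetry of their parameter space. It does not prove that the list is complete, and it treats potentials only for $d=1$.

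The equations in question form a d'Alembert--Hamilton system, whose local theory is classical. Fushchych, Zhdanov and Revenko found the compatibility criterion and the general local solution for $d=4$ \cite{ZRF,FZ}; see \cite{FZ} for the earlier work of Smirnov, Sobolev and Collins and for necessary conditions in any dimension. The non-null level sets are isoparametric hypersurfaces, studied in indefinite signature by Nomizu, Hahn and Magid \cite{Nomizu,Hahn,Magid}. Solutions whose parameters depend on a null coordinate are also well known, and Kaptsov \cite{Kaptsov} gives a recent treatment. These works do not decide which solutions are smooth everywhere; see \cite{FP} for a discussion of global isoparametric functions. The closest global theorem we know is that of Han and Liu \cite{HL} on holomorphic solutions of the eikonal equation in $\mathbb{C}^3$. There the Hessian has rank at most one and analytic continuation is available. Here $d$ is arbitrary, the fields are only smooth, and the Hessian can have rank two and can change rank.

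A second question is whether the vector fields exist. Ref.~\cite{Loran} constructs them locally, bounds $d$ by the number of independent vector fields on the spacetime, and quantizes the theory in a coordinate patch. We replace the bound by an exact criterion and the patch by the whole spacetime.

Our results are the following.
\begin{enumerate}
\item On a slab $I\times\R^{d-1}$, with $I$ any open time interval, we obtain all smooth solutions for all potentials and all $d$ (Theorem~\ref{thm-slab}). No nonconstant analytic potential admits a nonconstant solution.
\item For $I=\R$ the list \eqref{old} is complete exactly when $d\le3$ or $\lambda_B\le0$. In the remaining cases the solutions contain an arbitrary curve on $S^{d-3}$. If $I\ne\R$ there are also solutions with two waves.
\item The largest $d$ for which a creeper with a timelike direction exists depends only on the Cauchy surface, and we compute it for every oriented globally hyperbolic four dimensional spacetime (Theorem~\ref{thm-exist}).
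\item In a closed universe, free creepers whose spatial directions are tangent to a Cauchy surface give $\lambda_B\le0$ for every $d$.
\end{enumerate}

Section~\ref{sec-outline} sets up the equations and section~\ref{sec-mink} solves them in Minkowski spacetime. Section~\ref{sec-curved} deals with existence and quantization in curved spacetimes. The cosmological consequences are drawn in section~\ref{sec-cosmo}, and section~\ref{sec-end} concludes. Two lemmas are proved in the appendices.

\section{Outline}\label{sec-outline}

Let $(\cM,g)$ be a connected $D$ dimensional spacetime. All fields and potentials are real and $C^\infty$ unless stated otherwise. By a \emph{$d$-frame} we mean pointwise independent vector fields $v_0,\dots,v_{d-1}$ with
\be
[v_a,v_b]=0,\qquad \nabla_\mu{v_a}^\mu=0 .
\ee
With $\eta={\rm diag}(-1,1,\dots,1)$, the creeper of \cite{Loran} has the action
\be
\mathcal{S}=\int_\cM{\rm vol}_g\,\cL,\qquad \cL=-\tfrac12\eta^{ab}v_a[\phi]v_b[\phi]-V(\phi).
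\ee
Its stress tensor is $\cL g_{\mu\nu}$, so the Bianchi identity requires $\cL=-\rho$ for a constant $\rho=:\lambda_B/8\pi G$. A \emph{background} is a solution of the field equation with this property. In local coordinates with $v_a=\p_a$, a background obeys on each leaf
\be
\Box\phi=V'(\phi),\qquad \p\phi\cdot\p\phi=b(\phi):=2\big(\rho-V(\phi)\big).
\label{system}
\ee
The dot and $\Box$ refer to $\eta$. We write $\p_X:=X^a\p_a$ and use $\eta$ to identify bilinear forms with linear maps.

We solve \eqref{system} in three steps. A local argument leaves only a short list of potentials. The solutions for the nonconstant potentials on this list are then shown to be singular on every complete time slice. Finally, for a constant potential, a field that is not affine determines a family of null hyperplanes. These cannot cross, which fixes their direction.

\section{Scalar creepers in Minkowski spacetime}\label{sec-mink}

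\subsection{Admissible potentials}

\begin{proposition}\label{prop-local}
Let $\phi$ solve \eqref{system} on an open subset of $\R^d$, and let $\Omega$ be a connected component of the set where $b(\phi)\neq0$. There is an integer $0\le N\le d-1$ such that, on $\phi(\Omega)$,
\be
V(\phi)-\rho=\begin{cases}\gamma\,|\phi-\phi_0|^{2N/(N-2)},&N\ne2,\\ \gamma\,e^{\alpha\phi},&N=2,\end{cases}
\label{potentials}
\ee
with constants $\phi_0$, $\gamma\ne0$ and $\alpha\neq0$.
\end{proposition}

For $d=4$ this is equivalent to the criterion of \cite{ZRF,FZ}. In general it rests on Cartan's identity \cite{Nomizu,Hahn,Magid}. We give a full proof, which assumes nothing about the Jordan form of the Hessian.

Let $\epsilon$ be the sign of $b(\phi)$ on $\Omega$, and define $u$ as a function of $\phi$ by $du=|b|^{-1/2}d\phi$. Then \eqref{system} becomes
\be
\p u\cdot\p u=\epsilon,\qquad \epsilon\,\Box u=F(u):=-\frac{d}{du}\ln|b| .
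\label{normalized}
\ee
Put $n^a:=\epsilon\,\p^au$ and ${S^a}_b:=\p_bn^a$. Differentiating the first equation gives $Sn=0$ and $\p_nS=-S^2$. So along the line $x+sn(x)$, for small $s$, the function $u$ increases by $s$ and $S$ becomes $S(1+sS)^{-1}$. Write the distinct nonzero eigenvalues of $S(x)$ as $1/(u(x)-c_j)$, with $c_j\in\mathbb{C}$ and algebraic multiplicities $m_j$. Taking the trace along the line we find
\be
F(\zeta)=\sum_j\frac{m_j}{\zeta-c_j}\qquad\mbox{for $\zeta$ near $u(x)$}.
\label{rational}
\ee
Nearby points $x$ therefore give the same rational function. Hence $c_j$ and $m_j$ are constant on $\Omega$. Set $N:=\sum_jm_j$; since $Sn=0$ we have $N\le d-1$.

\begin{lemma}\label{lem-cartan}
There is at most one distinct $c_j$.
\end{lemma}

The proof is in appendix~\ref{app-cartan}. If $N\ge1$, the single $c_j$ is real because $S$ is real, and $u\ne c_j$ on $\Omega$. After a shift of $u$ and possibly a change of its sign, Eqs.~\eqref{normalized} and \eqref{rational} give
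\be
u>0,\qquad |b(\phi)|=C\,u^{-N}\qquad\mbox{on }\Omega,
\label{power}
\ee
with $C>0$. If $N=0$ then $b(\phi)$ is constant on $\Omega$. Integrating $d\phi=\pm|b|^{1/2}du$ yields \eqref{potentials} and proves the proposition.

Each potential with $N\ge1$ does have local solutions. They are given by $u^2=\epsilon\,[-(x^0)^2+(x^1)^2+\dots+(x^N)^2]$, with $\epsilon=-{\rm sgn}\,\gamma$.

\subsection{Solutions on a slab}

Let $\cD:=I\times\R^{d-1}$, where $I\subseteq\R$ is an open interval of $x^0$. For $d\ge2$ put $z_\pm:=x^0\mp x^1$ and $\by:=(x^2,\dots,x^{d-1})$.

\begin{theorem}\label{thm-slab}
Let $V$ be any smooth potential. A smooth function $\phi$ solves \eqref{system} on $\cD$ if and only if there is a constant $K$ such that $V'(\phi)=0$ and $V(\phi)=\rho-K/2$ throughout $\cD$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\phi=\kappa\cdot x+{\rm const}$, with $\kappa\cdot\kappa=K$.
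\item[(ii)] $d\ge2$ and, after a spatial rotation,
\be
\phi=f_+(z_+)+f_-(z_-)+\big[\ba_+(z_+)+\ba_-(z_-)\big]\cdot\by ,
\label{waves}
\ee
with smooth $f_\pm:\R\to\R$ and $\ba_\pm:\R\to\R^{d-2}$. At every point of $\cD$ we have $|\ba_++\ba_-|^2=K$, and at least one of the pairs $(f_+',\ba_+')$, $(f_-',\ba_-')$ vanishes.
\end{enumerate}
\end{theorem}

Sufficiency follows by substitution. Indeed \eqref{waves} satisfies $\Box\phi=0$ and
\be
\p\phi\cdot\p\phi=|\ba_++\ba_-|^2-4(f_+'+\ba_+'\cdot\by)(f_-'+\ba_-'\cdot\by).
\label{norm}
\ee
The rest of this section proves necessity.

\subsubsection{The potential is constant on the range of the field}

Suppose that $N\ge1$ on some component $\Omega$, and pick $p\in\Omega$. By \eqref{power}, $|b(\phi)|$ stays away from zero along any curve in $\Omega$ on which $u$ is bounded above. So if such a curve has an endpoint in $\cD$, that endpoint lies in $\Omega$.

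Let $\epsilon=1$. The spatial gradient obeys $|\vec\nabla u|^2=1+(\p_0u)^2\ge1$. Follow the vector field $-\vec\nabla u/|\vec\nabla u|^2$ from $p$, inside the time slice of $p$. Along this curve $u$ decreases at unit rate, so the maximal integral curve in $\Omega$ has parameter length at most $u(p)$. Its speed is at most one, so it has an endpoint in the slice. That endpoint lies in $\Omega$, which contradicts maximality.

Let $\epsilon=-1$. Now $S$ annihilates $n$ and preserves the Euclidean space $n^\perp$, so it is diagonalizable. The Hessian of $\frac12(x\cdot x+u^2)$ is
\[
W=1+\p u\otimes\p u-uS .
\]
It vanishes on $n$ and on the $1/u$ eigenspace of $S$, and it is the identity on their orthogonal complement. Thus $W^2=W$ and $\dim\ker W=N+1\ge2$. Differentiating $W^2=W$ shows that $Y\cdot(\p_XW)Z=0$ whenever $Y$ and $Z$ lie in the same eigenspace of $W$. This expression is totally symmetric in $X,Y,Z$, and there are only two eigenspaces. Hence it vanishes identically, and $W$ is constant on $\Omega$.

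Choose $X\neq0$ in $\ker W$ with $X^0=0$. Then $\p_X^2(u^2)=-2X\cdot X<0$. Along the line $p+sX$, which lies in $\cD$, the function $u^2$ is a strictly concave quadratic polynomial as long as the line stays in $\Omega$. It is bounded above, so the line never leaves $\Omega$. But the polynomial eventually becomes negative, a contradiction.

So $N=0$ on every component. The continuous function $b(\phi)$ is thus locally constant wherever it is nonzero, and it must equal a constant $K$ on the connected set $\cD$. Hence $V(\phi)=\rho-K/2$. If $\phi$ is not constant, $V$ is constant on the interval $\phi(\cD)$ and $V'(\phi)=0$. If $\phi$ is constant, $V'(\phi)=0$ by the field equation. We are left with
\be
\Box\phi=0,\qquad \p\phi\cdot\p\phi=K .
\label{free}
\ee

\subsubsection{The wave fronts are parallel}

Let $H$ be the Hessian of $\phi$. In appendix~\ref{app-planes} we prove the following.

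\begin{lemma}\label{lem-planes}
Let $\phi$ solve \eqref{free} on a convex open set $\cD\subseteq\R^d$.
\begin{enumerate}
\item[(a)] Where $H\ne0$, the kernel of $H$ contains a unique null vector $\ell$ with $\ell^0=1$, and $\ell$ is continuous. The form $H$ vanishes on $\ell^\perp\times\ell^\perp$, and $\p_\ell\phi=0$.
\item[(b)] The set $\{H\neq0\}$ has a dense open subset $U$ such that, for each $p\in U$, the whole of $(p+\ell(p)^\perp)\cap\cD$ lies in $U$ and $\ell$ is constant on it.
\end{enumerate}
\end{lemma}

If $H\equiv0$ we are in case (i), so suppose otherwise. Write $\ell=(1,\bn)$. The hyperplanes in (b) have equations $x^0-\bn\cdot\bx={\rm const}$. Two of them with $\bn'\ne\pm\bn$ would meet in every time slice, and $\ell$ would take two values at the intersection. So all the vectors $\bn$ lie on one axis, which we rotate into the $x^1$ axis. By continuity, $\ell$ is one of $\ell_\pm:=\p_0\pm\p_1$ wherever $H\ne0$. Part (a) then gives
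\be
\p_{\ell_+}\p_{\ell_-}\phi=0,\qquad \p_i\p_j\phi=0\quad(i,j\ge2),
\ee
on all of $\cD$. Thus $\phi$ is affine in $\by$, with coefficients that solve the two dimensional wave equation on a strip. This is the form \eqref{waves}.

Consider $q:=(\p_{\ell_+}\phi)(\p_{\ell_-}\phi)$. By (a) it vanishes on the closure of $\{H\ne0\}$. It is locally constant on the complement of that closure. Since $\cD$ is connected, $q\equiv0$. But $q$ is the product subtracted in \eqref{norm}, and a product of two affine functions of $\by$ vanishes identically only if one factor does. This gives both conditions in (ii) and completes the proof of Theorem~\ref{thm-slab}.

\section{Scalar creepers in general spacetimes}\label{sec-curved}

In this section $\cM$ is oriented and globally hyperbolic. It then splits as $\R\times\Sigma$, with $\p_t$ timelike and $\{0\}\times\Sigma$ a smooth spacelike Cauchy surface \cite{BS}. Let $d_*$ be the largest $d$ for which there is a $d$-frame with $v_0$ everywhere timelike. As in \cite{Loran}, the remaining $v_i$ need not be spacelike everywhere.

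\subsection{Geometry}

\begin{theorem}\label{thm-exist}
A $d$-frame with timelike $v_0$ exists if and only if $\Sigma$ has a volume form $\mu$ and $d-1$ pointwise independent commuting vector fields $w_i$ that preserve $\mu$. In particular, $d_*=D$ if and only if $\Sigma$ is a torus or is noncompact and parallelizable. For $D=4$,
\be
d_*=\begin{cases}4,&\Sigma\mbox{ noncompact, or }\Sigma\cong T^3,\\
3,&\Sigma\mbox{ a $T^2$ bundle over $S^1$ other than }T^3,\\
2,&\mbox{otherwise.}\end{cases}
\label{dstar}
\ee
\end{theorem}

Suppose first that a frame is given. Each maximal integral curve of $v_0$ is an inextendible timelike curve, so it crosses $\Sigma$ exactly once, and transversally. The flow of $v_0$ therefore identifies $\cM$ with an open set $\cO\subseteq\R\times\Sigma$ that meets each line $\R\times\{p\}$ in an interval containing $0$. In this description $v_0=\p/\p x^0$. The conditions $\nabla\cdot v_0=0$ and $[v_0,v_i]=0$ give
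\be
{\rm vol}_g=dx^0\wedge\mu,\qquad v_i=w_i+h_i\frac{\p}{\p x^0},
\label{normal}
\ee
where $\mu$, $w_i$ and $h_i$ are a volume form, vector fields and functions on $\Sigma$. The $w_i$ are independent because the $v_a$ are. They commute because $[w_i,w_j]$ is the $\Sigma$ component of $[v_i,v_j]$. They preserve $\mu$ because ${\rm div}_\mu w_i=\nabla\cdot v_i$.

Conversely, let $\mu$ and $w_i$ be given. Choosing the sign of $\mu$ suitably, write ${\rm vol}_g=\nu\,dt\wedge\mu$ with $\nu>0$. Following the local construction of \cite{Loran}, define
\be
x^0(t,p):=\int_0^t\nu(t',p)\,dt'.
\label{time}
\ee
Then $(t,p)\mapsto(x^0,p)$ is a diffeomorphism onto an open set, and ${\rm vol}_g=dx^0\wedge\mu$. Eq.~\eqref{normal} with $h_i=0$ defines a frame, and $v_0=\nu^{-1}\p_t$ is timelike. We call frames with $h_i=0$ \emph{adapted}; they are the ones whose $v_i$ are tangent to $\Sigma$.

Now take $d=D$, so that the $w_i$ parallelize $\Sigma$. If $\Sigma$ is compact, their flows define a transitive locally free action of $\R^{D-1}$, and $\Sigma$ is a torus. A torus plainly has such fields. A connected noncompact parallelizable $(D-1)$-manifold immerses in $\R^{D-1}$ \cite{Hirsch}, and we obtain $\mu$ and $w_i$ by pulling back the standard volume form and coordinate fields.

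\subsubsection{Four dimensions}

We use three classical facts about connected orientable three-manifolds.
\begin{enumerate}
\item[(W)] A noncompact one immerses in $\R^3$ \cite{Whitehead}.
\item[(M)] A closed one has a one-form $\vartheta$ with $\vartheta\wedge d\vartheta$ nowhere zero \cite{Martinet}.
\item[(R)] A closed one with two pointwise independent commuting vector fields is a $T^2$ bundle over $S^1$ \cite{RRW}.
\end{enumerate}
By (W) and the preceding paragraph, the first line of \eqref{dstar} lists exactly the cases with $d_*=4$. The Reeb field of the form in (M) is nowhere zero and preserves $\vartheta\wedge d\vartheta$, so $d_*\ge2$ always. By (R), a compact $\Sigma$ with $d_*\ge3$ is a torus bundle.

It remains to find two suitable fields on every orientable torus bundle
\[
\Sigma=(T^2\times\R)/\big((\theta,s)\sim(A\theta,s+1)\big),\qquad A\in SL(2,\mathbb{Z}).
\]
Since $SL(2,\R)$ is connected, it contains a smooth path with $B(s+1)=AB(s)$. The fields $w_i={B(s)^j}_i\,\p/\p\theta^j$ descend to $\Sigma$, commute, and preserve $d\theta^1\wedge d\theta^2\wedge ds$. This proves Theorem~\ref{thm-exist}.

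\subsubsection{Closed FRW universe}

For $\Sigma=S^3$ the theorem gives $d_*=2$. This is the value that Ref.~\cite{Loran} infers from three particular vector fields, and it now holds for every globally hyperbolic metric with this Cauchy surface. The hypothesis that $v_0$ is timelike cannot be dropped. If the scale factor $a(t)$ starts from a big bang at $t=0$, set $r^4:=4\int_0^ta^3dt'$. Then $(t,\hat n)\mapsto r(t)\hat n$ is a volume-preserving embedding in $\R^4$, and the Cartesian coordinate fields pull back to a $4$-frame.

\subsection{Reduction to slabs}\label{sec-reduction}

Take an adapted frame with complete $w_i$, and an interval $I$ with $I\times\Sigma\subseteq\cO$. For $p\in\Sigma$ define a function on the slab $I\times\R^{d-1}$ by
\be
\phi_p(x^0,\bx):=\phi\big(x^0,\exp(x^iw_i)\,p\big).
\ee
Under this pullback $v_a$ becomes $\p_a$. So a smooth $\phi$ is a background on $I\times\Sigma$ exactly when every $\phi_p$ is one of the solutions in Theorem~\ref{thm-slab}, with a common $\rho$.

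We say that the frame has \emph{slab leaves} if in addition $\cO=I\times\Sigma$. This is the case in an FRW universe when $\mu$ is the comoving volume form and the $w_i$ are complete, since then $x^0=\int a^{D-1}dt$. For compact $\Sigma$ the $w_i$ are always complete, and the reduction applies near $\Sigma$ for any metric.

\subsection{Quantization}

An adapted frame makes the action static in $x^0$, even when $g$ is not stationary. We can therefore use the standard quantization of static systems \cite{Kay,Wald} on all of $\cM$. Let $V=\frac12m^2\phi^2$ with $m>0$. The operator $m^2-\sum_iw_i^2$ on $C_c^\infty(\Sigma)\subset L^2(\Sigma,\mu)$ is symmetric and bounded below by $m^2$, because the $w_i$ preserve $\mu$. Let $\omega^2$ be its Friedrichs extension. For a real test function $J$ on $\cM$ put
\be
\hat J:=(2\omega)^{-1/2}\int dx^0\,e^{{\rm i}\omega x^0}J(x^0,\cdot),\qquad \Phi(J):=a(\hat J)+a^\dag(\hat J),
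\ee
acting on the Fock space over $L^2(\Sigma,\mu)$. Two integrations by parts in $x^0$ give $\Phi((\Box-m^2)J)=0$. The commutator has the canonical kernel $-{\rm i}\,\omega^{-1}\sin\omega(x^0-x'^0)$, and the one-particle Hamiltonian is $\omega>0$.

The quanta stay on the leaves in the following sense. Let $B\subseteq\Sigma$ be a Borel set that is a union of leaves of the $w_i$. In a coordinate box with $w_i=\p_i$, its indicator $1_B$ depends only on the remaining coordinates. Approximate it boundedly, almost everywhere, by smooth functions of those coordinates, and use a partition of unity. This shows that $1_B$ preserves the form domain of $\omega^2$, with $w_i(1_Bf)=1_Bw_if$. So $1_B$ is symmetric for the quadratic form of $\omega^2$, and it commutes with $\omega$. Consequently $L^2(B)$ is invariant under time evolution, and
\be
\langle0|\Phi(J)\Phi(J')|0\rangle=\langle\hat J,\hat J'\rangle=0
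\ee
whenever $J$ is supported over $B$ and $J'$ over its complement. This is a global form of the localization found in \cite{Loran}.

\section{Application to cosmology}\label{sec-cosmo}

\subsection{Interacting creepers}

Let $V$ be real analytic and nonconstant. For a frame with slab leaves, Theorem~\ref{thm-slab} says that a background takes its values among the critical points of $V$. These are isolated, so the background is constant. Thus the obstruction found for $d=1$ in \cite{Loran} holds for every $d$.

For most potentials no assumption on the frame is needed. If $V$ does not have the form \eqref{potentials} on any interval, Proposition~\ref{prop-local} gives $V(\phi)=\rho$ everywhere, and $\phi$ is again constant. Up to an additive constant and a shift of $\phi$, the only nonconstant polynomials that escape this local argument are the monomials $\phi^6$, $\phi^4$ and $\phi^3$. They require $d\ge4$, $d\ge5$ and $d\ge7$ respectively. In particular a free massive creeper has no nonconstant background in any spacetime.

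\subsection{Free creepers}

Set $V=0$, so that $K=\lambda_B/4\pi G$, and consider a slab leaf. If $I=\R$, the pair $(z_+,z_-)$ takes all values, so one of the waves in \eqref{waves} is constant. Case (ii) then reads
\be
\phi=f(z)+\ba(z)\cdot\by,\qquad |\ba(z)|^2=K,\qquad z:=x^0-x^1,
\label{eternal}
\ee
up to a spatial rotation or reflection.

\subsubsection{Backgrounds with $\lambda_B<0$}

Case (ii) is impossible, so $\phi$ is affine for every $I$. The gradients form a single $O(d-1,1)$ orbit, as stated in \cite{Loran}. This conclusion is in fact local. By Lemma~\ref{lem-planes}(a), $H\ne0$ would require a null vector orthogonal to the timelike vector $\p\phi$.

\subsubsection{Backgrounds with $\lambda_B=0$}

For $I=\R$ we get $\phi=f(z)$, which proves that \eqref{old} is complete. For $I\neq\R$ it is not. On $I=(0,\infty)$, for example, take $\phi=f_+(z_+)+f_-(z_-)$ with both functions constant for nonnegative argument. Since $z_++z_->0$, the two waves never overlap. They recede from each other after the big bang.

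\subsubsection{Backgrounds with $\lambda_B>0$}

For $d=2$ only affine solutions exist. For $d=3$ and $I=\R$ the function $\ba=\pm\sqrt K$ is constant, and we recover \eqref{old}. For $d\ge4$, however, $\ba$ is an arbitrary smooth curve on a sphere $S^{d-3}$. An example is
\be
\phi=\sqrt K\,\big(x^2\cos z+x^3\sin z\big).
\ee
Its Hessian has rank two, while the Hessian of \eqref{old} has rank at most one. Solutions of this type belong to the known families \cite{ZRF,Kaptsov}. What Theorem~\ref{thm-slab} adds is that there are no others.

For a fixed null direction, the family \eqref{eternal} is preserved by the substitutions
\be
z\to\zeta(z),\qquad \by\to R(z)\by+\mathbf{b}(z),\qquad R(z)\in O(d-2),
\ee
where $\zeta$ is a diffeomorphism of $\R$. These form the group
\be
C^\infty\big(\R,E(d-2)\big)\rtimes{\rm Diff}(\R).
\ee
The action is transitive for $d\ge3$. Indeed, a smooth curve on the sphere lifts to $O(d-2)$, and $\mathbf{b}$ produces any $f$, so every solution \eqref{eternal} is an image of $\sqrt K\,x^2$. The rigid $O(d-2)$ of \cite{Loran} thus becomes a symmetry that acts independently on each wave front.

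\subsection{Closed universes}

Let $\Sigma$ be compact, let the frame be adapted, and let $V=0$. We do not assume slab leaves. At a maximum of $\phi|_\Sigma$ all the $v_i[\phi]$ vanish. Evaluating the constant $\cL$ there gives
\be
\lambda_B=-4\pi G\,v_0[\phi]^2\le0 .
\ee
So the branch $\lambda_B>0$ is absent for every $d$. A negative value is the sign used in the proposal of Wang and Unruh \cite{WU}.

Suppose that $\lambda_B<0$. By the local result above, $v_a[v_b[\phi]]=0$ on $\cM$. Then $\phi$ is affine along each complete orbit of $w_i$ in $\Sigma$. It is also bounded there, so $v_i[\phi]=0$ on $\Sigma$, and hence on $\cM$. The backgrounds on the whole spacetime are therefore exactly
\be
\phi=\pm\sqrt{\frac{-\lambda_B}{4\pi G}}\;x^0+h,\qquad h\in C^\infty(\Sigma),\quad w_i[h]=0 .
\ee
Of the $O(d-1,1)$ orbit of gradients, only two points survive.

\section{Concluding Remarks}\label{sec-end}

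A constant Lagrangian is a very restrictive condition on a creeper. Locally it selects the potentials \eqref{potentials}. On a slab it removes all the nonconstant ones and leaves the solutions of Theorem~\ref{thm-slab}. These confirm the list \eqref{old} for eternal leaves with $d\le3$ or $\lambda_B\le0$, and they supply everything that it misses on slabs.

Existence, on the other hand, places no condition on the metric of an oriented globally hyperbolic spacetime. In four dimensions a two dimensional creeper always exists, and \eqref{dstar} says when higher dimensional ones do.

Two limitations should be noted. Theorem~\ref{thm-slab} concerns slabs, whereas frames obtained from an immersion may have incomplete $w_i$. For such frames we have only Proposition~\ref{prop-local} and Lemma~\ref{lem-planes}. Also, our quantization treats the massive creeper as a test field, and we have not imposed the constancy of $\cL$ on quantum states.

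\appendix
\section{Cartan's identity}\label{app-cartan}

Here we prove Lemma~\ref{lem-cartan}. The argument is a Hessian version of the focal-set proof of Cartan's identity \cite{Nomizu,Hahn}. The dot product is extended bilinearly to $\mathbb{C}^d$.

\paragraph{A second derivative that vanishes.} Let $W$ be the Hessian of a smooth complex function. Assume that $0$ is a semisimple eigenvalue of $W$ of constant multiplicity. Let $Q$ be the inverse of $W$ on ${\rm im}\,W$, extended by zero on $\ker W$, and put $\tau:=\tr Q$. We claim that at every point
\be
e^ae^b\p_a\p_b\tau=0\qquad\mbox{for }e\in\ker W .
\label{affine}
\ee
Extend $e$ to a local section $\tilde e$ of $\ker W$. At the given point set $M:=e^a\p_aW$, $M_2:=e^ae^b\p_a\p_bW$ and $LX:=\p_X\tilde e$. Differentiating $W\tilde e=0$ and using the symmetry of third derivatives gives $M=-WL$. It also gives $\tilde e\cdot(\p_YW)\tilde e=0$ near the point. Differentiating this along $X$ and using the symmetry of fourth derivatives, we get
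\[
X\cdot M_2Y=-2\,LX\cdot MY=2\,LX\cdot WLY=2\,X\cdot MQMY .
\]
So $M_2=2MQM$. Both $M$ and $M_2$ are self-adjoint with range in ${\rm im}\,W$, hence they annihilate $\ker W$.

Now $\tau=\tr\psi(W)$, where $\psi(\zeta)=1/\zeta$ near the nonzero eigenvalues and $\psi=0$ near zero. This is a holomorphic function of the matrix $W$. By the chain rule, the left side of \eqref{affine} is
\[
\frac{d^2}{ds^2}\tr\psi\big(W+sM+\tfrac12s^2M_2\big)\Big|_{s=0}=\tr\big(2QMQMQ-QM_2Q\big)=0 .
\]

\paragraph{The identity.} Let $c$ be one of the $c_j$, and suppose that the eigenvalue $1/(u-c)$ of $S$ is semisimple on some open set. The Hessian of $\frac12x\cdot x-\frac\epsilon2(u-c)^2$ is
\[
W=1-\epsilon\,\p u\otimes\p u-(u-c)S .
\]
Its kernel is spanned by $n$ and the $1/(u-c)$ eigenspace $E$ of $S$, and $0$ is semisimple. Its other eigenvalues are $1$ and $(c-c_j)/(u-c_j)$ for $c_j\neq c$. Hence
\[
\tau={\rm const}+u\sum_{c_j\ne c}\frac{m_j}{c-c_j}.
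\]
Distinct generalized eigenspaces of $S$ are orthogonal, so the dot product is nondegenerate on $E$. Choose $e\in E$ with $e\cdot e\ne0$. Then $e^ae^b\p_a\p_bu=\epsilon\,e\cdot e/(u-c)\neq0$, and \eqref{affine} gives
\be
\sum_{c_j\ne c}\frac{m_j}{c-c_j}=0 .
\label{cartan}
\ee

\paragraph{Conclusion.} At each point, at most one eigenvalue of $S$ fails to be semisimple. To see this, split $\R^d$ into the real generalized eigenspaces of $S$, grouping conjugate eigenvalues together. They are mutually orthogonal, so all but one are positive definite, and $S$ is diagonalizable on those. If the remaining one belongs to a nonreal pair, each of its two complex generalized eigenspaces is null for the Hermitian form $\bar X\cdot Y$. That form has Lorentzian signature, so these spaces are one dimensional.

Suppose that there are at least two distinct $c_j$. Choose $\theta$ so that the numbers ${\rm Re}(e^{{\rm i}\theta}c_j)$ are distinct, and let $c$ and $c'$ give the largest and the smallest. The spectral projectors of $S$ are smooth on $\Omega$, so the set where $1/(u-c)$ is not semisimple is open. If this set is empty, \eqref{cartan} holds for $c$. Otherwise $1/(u-c')$ is semisimple on it, and \eqref{cartan} holds for $c'$. In either case, after multiplication by $e^{-{\rm i}\theta}$ the terms of \eqref{cartan} have nonzero real parts of the same sign. This contradiction proves the lemma.

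\section{Null hyperplanes}\label{app-planes}

Here we prove Lemma~\ref{lem-planes}. Continuing the leaves along straight lines is the idea behind the cylinder theorem of Hartman and Nirenberg \cite{HN}. We have to apply it to hyperplanes that are larger than the kernel of $H$, and to control changes of rank.

\paragraph{Algebraic form of the Hessian.} Put $\xi:=\p\phi$. Differentiating $\xi\cdot\xi=K$ gives $H\xi=0$ and $\p_\xi H=-H^2$. Hence $\p_\xi\tr H^k=-k\tr H^{k+1}$. Since $\tr H=0$, all these traces vanish and $H$ is nilpotent.

Suppose that $H\ne0$, and let $H^k$ be its last nonzero power. As $H^{2k}=0$, the image of $H^k$ is totally null. It is thus spanned by a null vector $\ell$ with $\ell^0=1$, and $H\ell=0$. The map induced by $H$ on the Euclidean space $\ell^\perp/\R\ell$ is self-adjoint and nilpotent, so it is zero. Therefore $H$ vanishes on $\ell^\perp\times\ell^\perp$, and
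\be
H=\ell\otimes w+w\otimes\ell,\qquad w\cdot\ell=0 .
\label{form}
\ee
Either $w\cdot w>0$ and $H$ has rank two, or $H=\sigma\,\ell\otimes\ell$ has rank one. In both cases $\ker H\subseteq\ell^\perp$. So $\p_\ell\phi=\ell\cdot\xi=0$, and $\ell$ spans the only null line in $\ker H$. Uniqueness and the compactness of the sphere of null directions make $\ell$ continuous. This proves (a).

Let $U_2$ be the open set where the rank is two, and let $U_1$ be the interior of the set where it is one. Their union $U$ is dense in $\{H\ne0\}$. The vector $\ell$ spans the image of $H$ on $U_1$ and that of $H^2$ on $U_2$. So $\ell$, $w$ and $\sigma$ are smooth on these sets.

\paragraph{$\ell$ is constant along $\ell^\perp$.} Let $T(X,Y,Z):=Y\cdot(\p_XH)Z$, which is totally symmetric. On $U_1$, take $X,Y\in\ell^\perp$ and $Z\cdot\ell=1$. Then $T(X,Y,Z)=\sigma\,Y\cdot\p_X\ell$, whereas $T(Z,X,Y)=0$. Hence $Y\cdot\p_X\ell=0$.

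On $U_2$, Eq.~\eqref{form} gives, for any $X$ and for $Y,Z\in\ell^\perp$,
\be
T(X,Y,Z)=(Y\cdot\p_X\ell)(w\cdot Z)+(Z\cdot\p_X\ell)(w\cdot Y).
\label{third}
\ee
In particular $T(X,\ell,Z)=0$. Complete $\ell$ to a null frame $\ell,\bar\ell,e_i$. The only component of $T$ that contains $\ell$ and may be nonzero is $T(\ell,\bar\ell,\bar\ell)$. In the full contraction of $T$ with itself it is paired with $T(\bar\ell,\ell,\ell)=0$. Using $\Box H=0$ we obtain
\[
0=\tfrac12\Box\tr H^2=T_{abc}T^{abc}=\sum_{i,j,k}T(e_i,e_j,e_k)^2 .
\]
So $T$ vanishes when all its arguments lie in $\ell^\perp$. For $X\in\ell^\perp$, Eq.~\eqref{third} with $Y=Z=w$ now gives $w\cdot\p_X\ell=0$. With $Z=w$ it then gives $Y\cdot\p_X\ell=0$ for all $Y\in\ell^\perp$.

On both sets $\p_X\ell$ is thus proportional to $\ell$ for $X\in\ell^\perp$, and it vanishes because $\ell^0=1$. Consequently there is a smooth vector field $\beta$ on $U$ with
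\be
\p_a\ell^b=\ell_a\beta^b .
\label{beta}
\ee

\paragraph{Transport along a line.} Let $p\in U_r$ with $r=1$ or $2$, and let $X\in\ell(p)^\perp$ be such that $p+X\in\cD$. Suppose that the segment $p+sX$, $0\le s\le1$, first leaves $U_r$ at $p_*=p+s_*X$. A subscript $0$ will denote the value at $p$.

For $s<s_*$, Eq.~\eqref{beta} gives $d\ell/ds=(X\cdot\ell)\beta$. So $X\cdot\ell$ obeys a linear homogeneous equation and stays zero, and $\ell$ is constant. Commuting two derivatives in \eqref{beta} and contracting with $X$ gives $d\beta/ds=(X\cdot\beta)\beta$. Hence
\be
\beta=\frac{\beta_0}{\Delta},\qquad \Delta:=1-s\,X\cdot\beta_0>0\qquad(0\le s<s_*).
\ee
Since $H$ is continuous at $p_*$ and $\ell$ is constant, $w$ and $\sigma$ have finite limits there.

Let $r=2$. For constant vectors $Y\in\ell^\perp$ and $Z$ with $Z\cdot\ell=1$, the equality $T(X,Y,Z)=T(Z,X,Y)$ reads
\[
\frac{d}{ds}(Y\cdot w)=(X\cdot\beta)(Y\cdot w)+(X\cdot w)(Y\cdot\beta).
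\]
The choice $Y=X$ gives $X\cdot w=X\cdot w_0/\Delta^2$. If $X\cdot w_0=0$, the choice $Y=w_0$ gives $w_0\cdot w=w_0\cdot w_0/\Delta$. In either case there is a $Y\in\ell^\perp$ for which $Y\cdot w$ is a nonzero constant times a negative power of $\Delta$. Its limit is finite, so $\Delta(s_*)>0$ and the limit is nonzero. Thus $w$ is not proportional to $\ell$ at $p_*$, and $p_*\in U_2$. This is a contradiction, so (b) holds for points of $U_2$, and their hyperplanes stay in $U_2$.

Let $r=1$. The equality $T(X,Z,Z)=T(Z,X,Z)$ gives $d\sigma/ds=(X\cdot\beta)\sigma$, so $\sigma=\sigma_0/\Delta$. As before, $H(p_*)\ne0$ and $\ell(p_*)=\ell(p)$. Since $p_*\notin U_1$, there are points $p_k\in U_2$ converging to $p_*$. By the continuity of $\ell$, their hyperplanes converge to $p_*+\ell(p)^\perp$, which contains $p$. Inside $\cD$ these hyperplanes lie in $U_2$, by the case already proved. So $p$ is a limit of points of $U_2$, which is impossible for a point of $U_1$. This completes the proof of (b).

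\end{document}
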